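\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Pbf}{\mathbf{P}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Jcal}{\mathcal{J}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\pr}{pr}

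\title[Identifiability and syzygies of the Hilbert scheme of two points]
{Short proofs of identifiability and linear syzygies for the Hilbert scheme of two points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14C05, 14N07, 13D02}
\keywords{Hilbert scheme of points, secant variety, identifiability, syzygy}

\begin{document}

\begin{abstract}
In this paper, we give short proofs of the two main theorems of Yoon and Seo on the Grothendieck--Pl\"ucker embedding of $X^{[2]}$ defined by a line bundle $\Lcal$ on a smooth projective variety $X$.
The first says that all points of $\Sec(X^{[2]})\setminus X^{[2]}$ are identifiable if $\Lcal$ is $4$-very ample; we reduce it to linear algebra in a symplectic space of dimension four.
The second says that $(N_p)$ holds if $\Lcal$ is sufficiently positive; we deduce it from the vanishing theorems of Bott, Serre and Fujita.
As an application, we show that $4$-very ampleness already forces the singular locus of $\Sec(X^{[2]})$ to be $X^{[2]}$.
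\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $Y\subset\PP^N$ be a smooth complex projective variety.
Each length two subscheme $\xi\subset Y$ spans a line $\langle\xi\rangle$, and these lines sweep out the \emph{secant variety} $\Sec(Y)$.
A point of $\Sec(Y)$ is \emph{identifiable} if it lies on $\langle\xi\rangle$ for exactly one $\xi$.

Identifiability is closely tied to smoothness.
Galgano and Staffolani \cite{GS} studied both properties for Grassmannians.
Vermeire \cite{Ver} proved that $\Sec(Y)\setminus Y$ is smooth under a condition on syzygies when $Y$ contains no lines or conics.
The same conclusion holds for $3$-very ample embeddings; see Choi, Lacini, Park and Sheridan \cite[Corollary~E]{CLPS}.

As for syzygies, Green \cite{Green} and Inamdar \cite{Inamdar} showed that high powers of an ample line bundle satisfy $(N_p)$, and Ein and Lazarsfeld \cite{EL} gave effective bounds for adjoint bundles.
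E.~Park \cite{Park1,Park2} treated projective bundles.
More recently, Agostini and J.~Park \cite[Theorem~C]{AP} proved projective normality for Hilbert schemes of points on sufficiently positively embedded curves and surfaces, and Niu and Wei \cite{NW} studied syzygies of symmetric products of curves.

Now let $X$ be a smooth projective variety and $\Lcal$ a $2$-very ample line bundle on it.
Then $X^{[2]}$ has a \emph{Grothendieck--Pl\"ucker embedding} in $\PP^N=\PP(\bigwedge^2H^0(X,\Lcal))$.
When $\dim X\geq2$ the image contains lines, however positive $\Lcal$ is, so the general results on positive embeddings do not apply.
Nevertheless, Yoon and Seo proved the following two theorems.
Our purpose is to give simpler proofs of both.

\begin{thm}[{\cite[Theorem~1.1]{YS}}]\label{thm:1}
If $\Lcal$ is $4$-very ample, then a point of $\Sec(X^{[2]})$ is identifiable if and only if it does not belong to $X^{[2]}$.
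\end{thm}

The proof in \cite{YS} starts from the orbit stratification of \cite{GS} and a classification of the lines in the Hilbert scheme.
It then compares two secants, a secant and a tangent, and two tangents, dividing each comparison into cases by Hamming distance.
We instead recover $\xi$ from a point of $\langle\xi\rangle$.
The family parametrized by $\xi$ has a coordinate ring of dimension four, on which the point defines a symplectic form.
A dimension count shows that the point determines the image $\Gamma\subset X$ of the family, and the multiplication in $\Ocal_\Gamma$ then determines $\xi$.
Unions of subschemes and kernels of skew tensors already occur in several of the cases in \cite{YS}.
The symplectic form is what lets us treat reduced and nonreduced schemes alike.

\begin{thm}[{\cite[Theorem~1.2]{YS}}]\label{thm:2}
Fix $p\geq0$.
For every sufficiently positive $\Lcal$, the variety $X^{[2]}\subset\PP^N$ has property $(N_p)$.
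\end{thm}

Here a statement holds for \emph{sufficiently positive} $\Lcal$ if, for a fixed ample $\Lcal_0$, there is an $m$ such that it holds whenever $\Lcal\otimes\Lcal_0^{-m}$ is nef.
This does not depend on $\Lcal_0$, and it covers the adjoint bundles considered in \cite{YS}.

The original proof of Theorem~\ref{thm:2} combines the non-exact complexes of \cite{EL}, a vanishing theorem of Le Potier--Sommese type, and an adaptation of the proof in \cite{Park2}.
Ours consists of two short lemmas, one for each term of the Leray sequence of the Hilbert--Chow morphism.
It is assembled from known ideas.
Describing syzygy bundles by diagonals in a self-product goes back to \cite{Green,Inamdar}.
Applying Fujita's theorem on the symmetric product is the method of \cite{Ago,CLPS,AP}, and \cite{AP} is the closest precedent.
Bott's formula is used fiberwise in \cite{Park1}.
Finally, we keep from \cite{YS}, where it is credited to \cite{GP}, the device of twisting down by the divisor of nonreduced subschemes.

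As an application, we repeat the proof of Theorem~\ref{thm:1} over the dual numbers.

\begin{thm}\label{thm:3}
If $\Lcal$ is $4$-very ample, then $\Sec(X^{[2]})$ is singular along $X^{[2]}$ and smooth elsewhere.
\end{thm}

This strengthens \cite[Corollary~1.3]{YS}, which is derived from $(N_2)$ and has no explicit bound on $\Lcal$.
We do not revisit the further results of \cite{YS} on more than two points or on the blowup of the secant variety.

Section~\ref{sec:prelim} lists the standard facts that we use; no result of \cite{YS} is needed.
Theorems~\ref{thm:1} and~\ref{thm:2} are proved in Sections~\ref{sec:ident} and~\ref{sec:syz}, which are independent of each other.
Section~\ref{sec:app} contains the proof of Theorem~\ref{thm:3}, and Section~\ref{sec:ques} records two questions.

\begin{notation}
We work over $\CC$, and $n=\dim X\geq1$.
We write $\Pbf(V)$ for the space of lines in a vector space $V$, and $\PP(V)=\Pbf(V^\vee)$.
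From now on $Y=X^{[2]}$ and $W=H^0(X,\Lcal)$.
For a closed subscheme $\Gamma\subset X$, put $W_\Gamma=H^0(X,\Lcal\otimes\Ical_\Gamma)\subset W$.
The union $\Gamma\cup\Gamma'$ is defined by $\Ical_\Gamma\cap\Ical_{\Gamma'}$, so that $W_{\Gamma\cup\Gamma'}=W_\Gamma\cap W_{\Gamma'}$.
\end{notation}

\section{Preliminaries}\label{sec:prelim}

\subsection{Higher very ampleness.}
The line bundle $\Lcal$ is \emph{$d$-very ample} if $W\to H^0(\Lcal|_Z)$ is onto for all subschemes $Z\subset X$ of length at most $d+1$.

\begin{lem}\label{lem:span}
Let $\Lcal$ be $4$-very ample, and let $\Gamma\subset X$ be a closed subscheme with $\codim W_\Gamma\leq4$.
Then $\Gamma$ is finite and $W\to H^0(\Lcal|_\Gamma)$ is onto.
\end{lem}

\begin{proof}
A length five subscheme of $\Gamma$ would force $\codim W_\Gamma\geq5$.
Hence $\Gamma$ is finite of length at most four.
\end{proof}

\subsection{The Hilbert scheme of two points.}\label{subsec:hilb}
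The scheme $Y$ is the quotient of $\mathrm{Bl}_\Delta(X\times X)$ by the involution, and is a smooth variety of dimension $2n$.
We view points of $\PP^N=\PP(\bigwedge^2W)$ as nonzero alternating forms on $W$ up to scalars.
The Grothendieck--Pl\"ucker map sends $[Z]\in Y$ to the unique such form with kernel $W_Z$.
It is an embedding if $\Lcal$ is $2$-very ample \cite[Main Theorem]{CG}.

We need this map on points with values in a finite $\CC$-algebra $T$.
A morphism $\Spec T\to Y$ is a closed subscheme $\Spec D\subset X\times\Spec T$ with $D$ free of rank two over $T$.
Choose a $T$-basis $1,y$ of $D$, and let
\[
 \det:D\times D\to T,\qquad \det(t_1+t_2y,\,t_3+t_4y)=t_1t_4-t_2t_3 .
\]
A trivialization of $\Lcal$ near the finite image of $\Spec D$ in $X$ gives a restriction map $\rho:W\to D$.
The resulting $T$-point of $\PP^N$ is
\begin{equation}\label{eq:plucker}
 \textstyle\bigwedge^2W\longrightarrow T,\qquad s\wedge s'\longmapsto\det(\rho s,\rho s').
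\end{equation}

Let $h:Y\to S=X^{(2)}$ be the Hilbert--Chow morphism, and $B\subset Y$ the divisor of nonreduced subschemes.
The restriction $h|_B$ is a $\PP^{n-1}$-bundle $B\to X$ followed by the diagonal map $X\to S$.
The bundle $\Lcal\boxtimes\Lcal$ descends to a line bundle $H_\Lcal$ on $S$.
The homomorphism $\Lcal\mapsto H_\Lcal$ preserves ampleness and nefness, as $X\times X\to S$ is finite and surjective.
The Pl\"ucker line bundle $\Lcal'=\Ocal_{\PP^N}(1)|_Y$ satisfies
\begin{equation}\label{eq:bundles}
 \Lcal'=h^*H_\Lcal\otimes\Theta,\qquad \Theta^2=\Ocal_Y(-B),\qquad H^0(Y,\Lcal')=\textstyle\bigwedge^2W,
\end{equation}
where $\Theta$ is a line bundle independent of $\Lcal$; see the appendix to \cite{BS}, or \cite[Section~2.1]{CP}.
The pullback of $\Theta$ to $\mathrm{Bl}_\Delta(X\times X)$ is the ideal sheaf of the exceptional divisor, so $\Theta$ restricts to $\Ocal(1)$ on the fibers of $B\to X$.

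\subsection{Syzygies and vanishing theorems.}
Let $\Lcal$ be $2$-very ample, put $V=H^0(Y,\Lcal')$, and let
\[
 M=\ker(V\otimes\Ocal_Y\to\Lcal')
\]
be the syzygy bundle.
Property $(N_p)$ means that $\Sym V\to\bigoplus_{k\geq0}H^0(Y,\Lcal'^k)$ is onto and that, for $1\leq i\leq p$, the $i$-th term of the minimal free resolution of the target is generated in degree $i+1$.

\begin{lem}[{\cite[Lemma~1.6]{EL}}]\label{lem:criterion}
If $H^1(Y,\bigwedge^qM\otimes\Lcal'^k)=0$ for $0\leq q\leq p+1$ and all $k\geq1$, then $(N_p)$ holds.
\end{lem}

\begin{thm}[Fujita; {\cite[Theorem~1.4.35]{Laz}}]\label{thm:fujita}
Let $\Gcal$ be a coherent sheaf and $P_0$ an ample line bundle on a projective scheme.
There is an $m\geq1$ such that $H^i(\Gcal\otimes P)=0$ for all $i>0$ and all line bundles $P$ with $P\otimes P_0^{-m}$ nef.
\end{thm}

In particular, a sufficiently positive $\Lcal$ is $2$-very ample.
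Indeed, for a fixed very ample $\Ocal_X(1)$, the bundle $\Lcal(-2)$ is then $0$-regular, hence globally generated, while $\Ocal_X(2)$ is $2$-very ample.
We also use the following case of Bott's formula on a projective space $F$:
\begin{equation}\label{eq:bott}
 H^1(F,\Omega_F^i(e))=0\qquad\text{for } i\geq0 \text{ and } e\geq1.
\end{equation}

\section{Identifiability of the Hilbert scheme of two points}\label{sec:ident}

In this section $\Lcal$ is $4$-very ample.
This hypothesis cannot be lowered.

\begin{exa}
For the $3$-very ample bundle $\Ocal(3)$ on $\PP^1$, the variety $Y\subset\PP^5$ is the Veronese surface.
Its secant variety has dimension four, so none of its points is identifiable.
\end{exa}

\subsection{A symplectic form.}\label{subsec:form}
Let $\xi=\Spec T\subset Y$ have length two, and let $[\omega]\in\langle\xi\rangle\setminus Y$.
Take $D$ and $\rho$ as in Section~\ref{subsec:hilb}, so that $\dim_\CC D=4$.
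The map \eqref{eq:plucker} is onto and identifies $\langle\xi\rangle$ with $\PP(T)$.
Thus there is a nonzero linear form $\lambda:T\to\CC$ such that
\begin{equation}\label{eq:beta}
 \omega(s,s')=\beta(\rho s,\rho s'),\qquad\text{where }\beta=\lambda\circ\det:D\times D\to\CC .
\end{equation}
Let $\Gamma=\Spec A$ be the scheme-theoretic image of $\Spec D$ in $X$.
For instance, if $\xi=\{[Z_1],[Z_2]\}$, then $\Gamma=Z_1\cup Z_2$.
The ring $A$ is a subalgebra of $D$, so $\Gamma$ has length at most four.
Hence $\rho(W)=A$ and $\ker\rho=W_\Gamma$.
All orthogonal complements below are taken in $(D,\beta)$.

\begin{lem}\label{lem:form}\leavevmode
\begin{enumerate}
\item The form $\beta$ is symplectic, $T^\perp=T$, and $\beta(ta,b)=\beta(a,tb)$ for $t\in T$ and $a,b\in D$.
\item The dimension of $A$ is $3$ or $4$, $A^\perp\subset A$, and $\ker\omega=\rho^{-1}(A^\perp)$.
\item The subspace $A^\perp$ contains no nonzero ideal of $A$.
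\end{enumerate}
\end{lem}

\begin{proof}
(1) The line $\ker\lambda$ is not an ideal of $T$, since otherwise $[\omega]$ would be a point of $\xi$.
So the pairing $(t,t')\mapsto\lambda(tt')$ on $T$, whose radical is an ideal contained in $\ker\lambda$, is nondegenerate.
All three claims now follow from the formula for $\det$.

(2) As $\bigwedge^2A$ surjects onto $T$, we have $\dim A\geq3$.
Then $A^\perp$ has dimension at most one, so it is isotropic and lies in $A^{\perp\perp}=A$.
The last claim follows from \eqref{eq:beta}.

(3) Otherwise $\dim A=3$ and the line $A^\perp$ is an ideal.
It defines a length two subscheme $Z\subset\Gamma$ with $W_Z=\rho^{-1}(A^\perp)=\ker\omega$.
This means that $[\omega]=[Z]\in Y$, a contradiction.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:1}.}\label{subsec:proof}
A point of $Y$ is not identifiable, because it can be joined to any other point of $Y$.
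So let $[\omega]\notin Y$ lie on both $\langle\xi\rangle$ and $\langle\xi'\rangle$.
We mark the objects attached to $\xi'$ with a prime, and use one trivialization of $\Lcal$ near $\Gamma\cup\Gamma'$.

\smallskip
\emph{Step 1: $\Gamma=\Gamma'$.}
We may assume that $\dim A'\leq\dim A$.
Since $W_{\Gamma'}\subset\ker\omega$, we have $\rho(W_{\Gamma'})\subset A^\perp$.
Therefore
\[
 \codim W_{\Gamma\cup\Gamma'}=\dim A'+\dim\rho(W_{\Gamma'})\leq\dim A+\dim A^\perp=4 .
\]
By Lemma~\ref{lem:span}, $W$ surjects onto the coordinate ring of $\Gamma\cup\Gamma'$.
It follows that $\rho(W_{\Gamma'})$ is the whole image of $\Ical_{\Gamma'}$ in $A$.
This is an ideal, so it vanishes by Lemma~\ref{lem:form}(3).
Thus $\Gamma\subset\Gamma'$, and equality follows from $\dim A'\leq\dim A$.

\smallskip
\emph{Step 2: $\xi=\xi'$ if $\dim A=4$.}
Here $D=A=D'$, and $\beta=\beta'$ by \eqref{eq:beta}.
For $t\in T$ and $t'\in T'$, Lemma~\ref{lem:form}(1) gives
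\begin{equation}\label{eq:commute}
 \beta(t,t')=\beta(1,tt')=\beta(t',t)=-\beta(t,t').
\end{equation}
Hence $T'\subset T^\perp=T$, and $T'=T$ as subalgebras of $A$.
The inclusion $T\subset A$ determines the family $\Gamma\subset X\times\Spec T$, so $\xi=\xi'$.

\smallskip
\emph{Step 3: $\xi=\xi'$ if $\dim A=3$.}
Write $A^\perp=\rho(\ker\omega)=\CC r$.
By Lemma~\ref{lem:form}(3) there is an $a\in A$ with $ar\notin\CC r$.
Embed the plane $\Pbf(A)$ linearly in $\PP^N$ by sending $g\in A$ to the form
\[
 (s,s')\longmapsto g\wedge\rho s\wedge\rho s'\in\textstyle\bigwedge^3A\simeq\CC .
\]
Then $[r]=[\omega]$, as the two forms have the same kernel.
We claim that, as schemes,
\begin{equation}\label{eq:eigen}
 \xi=\{[g]\in\Pbf(I): g\wedge ag=0\},\qquad\text{where } I=\CC r+\CC ar .
\end{equation}
The right-hand side was built from $\Gamma$ and $\omega$ alone, so the claim gives $\xi=\xi'$.

The kernel of the surjection $A\otimes T\to D$ is an ideal, and is free of rank one over $T$.
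Let $f$ be a $T$-basis of it.
For $b,c\in A$, the element $\det(b,c)$ equals $f\wedge b\wedge c$ up to a fixed unit of $T$.
So by \eqref{eq:plucker}, $\xi$ is the $T$-point $[f]$ of $\Pbf(A)$.
Write $f=f_1\otimes t_1+f_2\otimes t_2$ for a basis $t_1,t_2$ of $T$, and put $J=\CC f_1+\CC f_2$.
Then $\langle\xi\rangle=\Pbf(J)$, so $r\in J$.
Since $af\in Tf\subset J\otimes T$, we have $aJ\subset J$, and therefore $J=I$.
Now $g\mapsto g\wedge ag\in\bigwedge^2I$ is a quadratic form on $I$ that vanishes at $f$ but not at $r$.
Its zero scheme on the line $\Pbf(I)$ has length two and contains $\xi$.
This proves \eqref{eq:eigen}, and with it Theorem~\ref{thm:1}. \qed

\section{Syzygies of the Hilbert scheme of two points}\label{sec:syz}

Throughout this section $\Lcal$ is $2$-very ample, and $\Lcal_0$ is a fixed $2$-very ample line bundle on $X$.
For $\Ecal=\bigwedge^qM\otimes\Lcal'^k$, consider the Leray sequence
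\begin{equation}\label{eq:leray}
 0\longrightarrow H^1(S,h_*\Ecal)\longrightarrow H^1(Y,\Ecal)\longrightarrow H^0(S,R^1h_*\Ecal).
\end{equation}
The term on the right vanishes with no further positivity.

\begin{lem}\label{lem:local}
We have $R^1h_*\Ecal=0$ for all $q\geq0$ and $k\geq1$.
\end{lem}

\begin{proof}
A fiber $F$ of $B\to X$ is a linear subspace of $\PP^N$, so $M|_F$ is the direct sum of $\Omega_F(1)$ and a trivial bundle.
Also $\Ocal_Y(-B)|_F=\Ocal_F(2)$.
Hence $\Ecal(-jB)|_F$ is a direct sum of bundles $\Omega_F^i(i+k+2j)$, and for $j\geq0$ its $H^1$ vanishes by \eqref{eq:bott}.
Cohomology and base change for $B\to X$ gives $R^1h_*(\Ecal(-jB)|_B)=0$.
Thus
\[
 R^1h_*\Ecal(-(j+1)B)\longrightarrow R^1h_*\Ecal(-jB)
\]
is onto for every $j\geq0$.
By \eqref{eq:bundles}, $-B$ is $h$-ample, so these sheaves are zero for $j\gg0$ by relative Serre vanishing.
They are therefore zero for all $j\geq0$.
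\end{proof}

Theorem~\ref{thm:fujita} does not apply directly to the term on the left, since $M$ varies with $\Lcal$.
Passing to a product removes this dependence.

\begin{lem}\label{lem:global}
Fix $q\geq0$, a line bundle $\Fcal$ on $Y$, a morphism $g:Y\to Y_0$ to a projective variety, and an ample line bundle $P_0$ on $Y_0$.
There is an $m\geq1$ such that
\[
 H^1\bigl(Y_0,\;g_*(\textstyle\bigwedge^qM\otimes\Fcal)\otimes P\bigr)=0
\]
for all $\Lcal$ and all line bundles $P$ on $Y_0$ with $\Lcal\otimes\Lcal_0^{-m}$ and $P\otimes P_0^{-m}$ nef.
\end{lem}

\begin{proof}
Since $\bigwedge^qM$ is a direct summand of $M^{\otimes q}$, it suffices to treat the latter.
Number the factors of $Y\times Y^q$ by $0,\dots,q$.
Let $\Jcal$ be the intersection of the ideal sheaves of the diagonals $\Delta_{0,1},\dots,\Delta_{0,q}$.
Under the identification $\pr_{0*}(\Ocal_Y\boxtimes\Lcal'^{\boxtimes q})=V^{\otimes q}\otimes\Ocal_Y$, the sections vanishing on $\Delta_{0,i}$ form the subbundle $V^{\otimes(i-1)}\otimes M\otimes V^{\otimes(q-i)}$.
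Intersecting over $i$ gives
\[
 \pr_{0*}\bigl(\Jcal\otimes(\Ocal_Y\boxtimes\Lcal'^{\boxtimes q})\bigr)=M^{\otimes q}.
\]
The coherent sheaf
\[
 \Gcal=(g\times h\times\dots\times h)_*\bigl(\Jcal\otimes(\Fcal\boxtimes\Theta^{\boxtimes q})\bigr)
\]
on $Y_0\times S^q$ does not depend on $\Lcal$.
By \eqref{eq:bundles} and the projection formula,
\[
 g_*(M^{\otimes q}\otimes\Fcal)\otimes P=\pr_{Y_0*}\bigl(\Gcal\otimes(P\boxtimes H_\Lcal^{\boxtimes q})\bigr).
\]
The Leray sequence for $\pr_{Y_0}$ embeds $H^1$ of this sheaf in
$H^1(Y_0\times S^q,\Gcal\otimes(P\boxtimes H_\Lcal^{\boxtimes q}))$.
Now apply Theorem~\ref{thm:fujita} to $\Gcal$ and the ample bundle $P_0\boxtimes H_{\Lcal_0}^{\boxtimes q}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
By Lemma~\ref{lem:criterion}, it suffices to fix $q$ and show that, for sufficiently positive $\Lcal$, the group $H^1(Y,\bigwedge^qM\otimes\Lcal'^k)$ vanishes for all $k\geq1$.

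First apply Lemma~\ref{lem:global} with $g=\mathrm{id}_Y$, $\Fcal=\Ocal_Y$ and $P_0=\Lcal_0'$, and let $m$ be the resulting integer.
If $\Lcal\otimes\Lcal_0^{-m}$ is nef and $k\geq m$, then
\[
 \Lcal'^k\otimes(\Lcal_0')^{-m}=\bigl(h^*H_{\Lcal\otimes\Lcal_0^{-1}}\bigr)^k\otimes(\Lcal_0')^{k-m}
\]
is nef.
Taking $P=\Lcal'^k$ gives the vanishing for all $k\geq m$ at once.

For each of the finitely many $k$ with $1\leq k<m$, apply Lemma~\ref{lem:global} with $g=h$, $\Fcal=\Theta^k$, $P_0=H_{\Lcal_0}$ and $P=H_\Lcal^k$.
It shows that the left term of \eqref{eq:leray} is zero for sufficiently positive $\Lcal$.
The right term is zero by Lemma~\ref{lem:local}.
\end{proof}

\section{Application}\label{sec:app}

Let $\Lcal$ be $4$-very ample.
The secant bundle
\[
 \Ucal=\{(\xi,[\omega]):[\omega]\in\langle\xi\rangle\}\subset Y^{[2]}\times\PP^N
\]
is a $\PP^1$-bundle over $Y^{[2]}$, so it is a smooth projective variety of dimension $4n+1$.
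The projection $u:\Ucal\to\PP^N$ has image $\Sec(Y)$.

\begin{lem}\label{lem:unramified}
The differential of $u$ is injective at every point $(\xi,[\omega])$ with $[\omega]\notin Y$.
\end{lem}

\begin{proof}
Keep the notation of Section~\ref{subsec:form}, and put $R=\CC[\varepsilon]/(\varepsilon^2)$.
A tangent vector at $(\xi,[\omega])$ is given by a flat deformation $\wt\xi=\Spec\wt T\subset Y\times\Spec R$ of $\xi$ and an $R$-linear lift $\wt\lambda:\wt T\to R$ of $\lambda$.
Section~\ref{subsec:hilb} provides lifts $\wt D$, $\wt\rho:W\to\wt D$ and $\wt\beta=\wt\lambda\circ\det$ of $D$, $\rho$ and $\beta$.
Suppose that $du$ kills the vector.
After scaling $\wt\lambda$ by an element of $1+\CC\varepsilon$, this means that
\begin{equation}\label{eq:constant}
 \wt\beta(\wt\rho s,\wt\rho s')=\omega(s,s')\qquad\text{for all }s,s'\in W.
\end{equation}
We must show that $\wt\xi=\xi\times\Spec R$, and we follow the steps of Section~\ref{subsec:proof}.

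\smallskip
\emph{Step 1.}
Let $\wt\Gamma$ be the scheme-theoretic image of $\Spec\wt D$ in $X$.
Functions in $\Ical_\Gamma$ pull back into $\varepsilon\wt D\simeq D$.
This defines an $\Ocal_X$-linear map $\phi:\Ical_\Gamma\to D$ with kernel $\Ical_{\wt\Gamma}$.
For $s\in W_\Gamma$, equation \eqref{eq:constant} reads $\varepsilon\beta(\phi s,\rho s')=0$, so $\phi(W_\Gamma)\subset A^\perp$.
Hence $\codim W_{\wt\Gamma}\leq\dim A+\dim A^\perp=4$, and Lemma~\ref{lem:span} gives $\phi(\Ical_\Gamma)=\phi(W_\Gamma)$.
This is an ideal of $A$ contained in $A^\perp$, so it is zero.
Thus $\wt\Gamma=\Gamma$, and $\wt D$ is an $A$-algebra.

\smallskip
\emph{Step 2.}
If $\dim A=4$, then $\wt D=A\otimes R$ by Nakayama's lemma, and $\wt\beta$ is the $R$-bilinear extension of $\beta$ by \eqref{eq:constant}.
The computation \eqref{eq:commute}, for $t\in T$ and $t'\in\wt T$, gives $\wt T\subset(T\otimes R)^\perp=T\otimes R$.
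Both sides have dimension four, so they are equal and the deformation is trivial.

\smallskip
\emph{Step 3.}
If $\dim A=3$, take $r$, $a$ and $I$ as in \eqref{eq:eigen}.
As before, $\wt\xi\to\PP^N$ is the $\wt T$-point $[\wt f]$ of $\Pbf(A)$, where $\wt T\wt f$ is the kernel of $A\otimes\wt T\to\wt D$.
Let $\wt J\subset A\otimes R$ be the $R$-module generated by the two coefficients of $\wt f$ in an $R$-basis of $\wt T$.
It contains $r$ by \eqref{eq:constant}, and $a\wt J\subset\wt J$ because $a\wt f\in\wt T\wt f$.
So $\wt J\supset I\otimes R$, with equality since $\dim_\CC\wt J\leq4$.
Thus $\wt f\in I\otimes\wt T$ and $\wt f\wedge a\wt f=0$.
By \eqref{eq:eigen} we get $\wt\xi\subset\xi\times\Spec R$, and both schemes have length four.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
Over $\PP^N\setminus Y$, the proper morphism $u$ is injective by Theorem~\ref{thm:1} and unramified by Lemma~\ref{lem:unramified}.
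It is therefore a closed immersion there, and $\Sec(Y)\setminus Y$ is smooth.

The rest is classical.
For $z\in Y$, the embedded Zariski tangent space of $\Sec(Y)$ at $z$ contains the lines joining $z$ to all other points of $Y$.
As $Y$ is nondegenerate by \eqref{eq:bundles}, this space is $\PP^N$.
So it remains to check that $\Sec(Y)\neq\PP^N$.
Forms in $\Sec(Y)$ have rank at most four, which settles the case $\dim W\geq6$.
Otherwise $\dim W=5$, and Lemma~\ref{lem:span} shows that the divisors in $|\Lcal|$ are finite.
Then $n=1$ and $\dim\Sec(Y)\leq5<9=N$.
\end{proof}

\section{Open questions}\label{sec:ques}

Like the original, our proof of Theorem~\ref{thm:2} is not effective.
It leaves open the following question from \cite{YS}.

\begin{ques}
Can the positivity required in Theorem~\ref{thm:2} be bounded, for adjoint line bundles, in terms of $n$ and $p$ alone?
\end{ques}

Agostini and Park \cite{AP} expect $(N_p)$ to hold for any number of points on a surface.
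The only part of Section~\ref{sec:syz} that is special to two points is Lemma~\ref{lem:local}, which suggests the following.

\begin{ques}
Let $X$ be a surface and $d\geq3$.
Does the analogue of Lemma~\ref{lem:local} hold for $X^{[d]}\to X^{(d)}$ when $\Lcal$ is sufficiently positive?
\end{ques}

\end{document}
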